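\documentclass[prb,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Rays, modes, profile curvature and the waveguide invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a stratified sound channel the ray stability parameter $\alpha$ and
the modal waveguide invariant $\beta$ are known to coincide when $\beta$
is computed from the WKB quantization condition. Here $\beta$ is
computed from the exact modes. For profiles whose gradient has bounded
variation and is Lipschitz near the turning depths, it is proved that
$\beta=\alpha+D+O(\sigma^{-1/3})$, where $\sigma$ is frequency and $D$
is an explicit oscillatory integral of the curvature of the profile. It
follows that $\beta-\alpha\to0$ when the gradient is Lipschitz
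throughout, and that no weaker modulus of continuity suffices. A jump in
gradient, as in a piecewise linear profile, adds to $\beta$ an
oscillation that does not decay with frequency and can reverse its sign.
The corresponding corrections to modal group delays and to interference
striations are derived.
\end{abstract}

\maketitle

\section{Introduction}

Two numbers are widely used to summarize how a stratified ocean
disperses sound. Ray-based studies\cite{BB,Vir} use the
\textit{stability parameter} $\alpha$, and mode-based
studies\cite{Chu,Gra,DK} use the \textit{waveguide invariant} $\beta$.
Brown, Beron-Vera, Rypina and Udovydchenkov\cite{BBRU} showed that
inserting the WKB quantization condition in the definition of $\beta$
gives $\beta=\alpha$. Later work has applied this relation to modal time
spreads,\cite{UB} and has obtained $\beta$ from ray cycle or WKB
quantities in a variety of waveguides.\cite{Har,CS} These derivations
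differentiate an asymptotic formula twice, and to our knowledge the
resulting error has not been bounded. For smooth profiles, quantization
to all orders\cite{BOW,CdV} indicates that it is small. Discontinuities
in a profile or in its gradient, on the other hand, are known to distort
ray intensities,\cite{Ped} to cause reflections,\cite{Ber} and to
produce small oscillatory shifts of eigenvalues (the solotone effect and
the acoustic glitches of terrestrial and stellar
seismology\cite{MAL,Gou}).

In this paper it is shown that a gradient discontinuity affects $\beta$
at leading order, so that $\beta\sim\alpha$ can fail even though the WKB
eigenvalues are asymptotically correct. The relation is replaced by
$\beta=\alpha+D+O(\sigma^{-1/3})$, with $D$ given by Eq.~(\ref{main}).
This yields a necessary and sufficient condition for the equivalence,
and identifies the weakest modulus of continuity that guarantees it.

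In Secs.~II and III, $\alpha$ and $\beta$ are written in parallel exact
forms, and in Sec.~IV these are compared. The smoothness needed for
$\beta\sim\alpha$ is determined in Sec.~V. Consequences for the
wavefield are described in the final section.

\section{Rays: $\alpha$}

Let the water column be $a\le z\le b$, with constant density and sound
speed $C(z)$. Each boundary is pressure-release or rigid. Units of
length and time are fixed once and for all. For horizontal slowness $p$
we write
\[
N=C^{-2},\qquad Q=N-p^2,\qquad q=\sqrt Q ,
\]
and a prime denotes $\dd/\dd z$. We call $p$ \textit{admissible} if the
following conditions hold for some constant $M$.
\begin{enumerate}
\item[(i)] $Q>0$ precisely on one interval $(z_-,z_+)$. The points
$a<z_-<z_+<b$ are at least $1/M$ apart, and $|Q|\ge\xi/M$ on $[a,b]$,
where $\xi(z)=\min|z-z_\pm|$.
\item[(ii)] $N$ is Lipschitz, $N'$ has bounded variation, and
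$p^{-1}+\sup N+\sup|N'|+\int|\dd N'|\le M$.
\item[(iii)] $N'$ is Lipschitz, with constant $M$, where $\xi<1/M$.
\end{enumerate}
Thus the profile may have \textit{kinks} (jumps in gradient) anywhere
except near the turning depths $z_\pm$. Values of $p$ near an admissible
one are admissible. In Secs.~II--IV the constants implied by $O(\cdot)$
and $\lesssim$, and the positive constants denoted by $c$, depend only
on $M$ and $b-a$.

Define
\[
s(z)=\int_{z_-}^z q\,\dd z,\qquad x(z)=\int_{z_-}^z\frac{\dd z}{q},
\qquad s(z_+)=\pi I,\qquad x(z_+)=X .
\]
Here $I$ is the action. The cycle distance is
$R=2pX=-2\pi\,\dd I/\dd p$ and the cycle time is $T=2\pi I+pR$. The
ratios
\begin{equation}
\tau=\frac{s}{\pi I},\qquad \rho=\frac xX
\end{equation}
are the fractions of the action and of the range that a ray has
accumulated on its way from $z_-$ to $z_+$. Ray averages are written
$\overline g=X^{-1}\int_{z_-}^{z_+}g\,\dd z/q$, and
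$K_0=\overline Q=\pi I/X$.

Near each turning depth the integral $X$ is a convolution of $u^{-1/2}$
with the Lipschitz function $\dd z/\dd N$, so $X$ is continuously
differentiable in $p$. With $\omega=2\pi/R$ the stability parameter is
\begin{equation}
\alpha=\frac I\omega\frac{\dd\omega}{\dd I}
=\frac{K_0}{p^2}+\frac{2K_0}{X}\frac{\dd X}{\dd(p^2)} .
\label{alpha}
\end{equation}
The result of Ref.~\onlinecite{BBRU} is the identity
$\alpha=-\dd(T/R)/\dd p$, in which $T/R=p+K_0/p$ is the WKB group
slowness.

The function that connects rays to modes is
\begin{equation}
f_0=\frac{\pi I(\tau-\rho)}{2q},
\qquad\text{which satisfies}\qquad
2Qf_0'+Q'f_0=Q-K_0 .
\label{f0}
\end{equation}
Because $\tau=\rho$ at both turning depths, using $Q$ as the variable of
integration near either one gives
\begin{equation}
f_0=\int_0^1\gamma(Qt^2)\,\dd t,\qquad
\gamma(u)=(u-K_0)\,\frac{\dd z}{\dd N}\Big|_{N=p^2+u}.
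\label{f0loc}
\end{equation}
Hence $f_0$ is Lipschitz on $[z_-,z_+]$, and $Q'f_0=-K_0$ at $z_\pm$.
Differentiating (\ref{f0}) in the sense of measures gives
$2Q\,\dd f_0'=Q'(1-3f_0')\,\dd z-f_0\,\dd N'$, so
\begin{equation}
|\dd f_0'|\lesssim\dd\mu/\xi,\qquad \dd\mu=\dd z+|\dd N'| .
\label{df0}
\end{equation}

Now keep $f_0$ and $K_0$ fixed, and let tildes refer to the ray with
$\tilde Q=Q-\eta$, $\eta>0$. By (\ref{f0}),
$(2\tilde qf_0)'=[\tilde Q-K_0+\eta(1-2f_0')]/\tilde q$. Integration
between the turning depths of that ray gives
\[
\pi\tilde I-K_0\tilde X+\eta\int(1-2f_0')\,\frac{\dd z}{\tilde q}=0 .
\]
Divide by $\eta$, let $\eta\to0$, and use
$\pi\,\dd I/\dd(p^2)=-X/2$. The result is
$K_0\,\dd X/\dd(p^2)=X/2-2X\overline{f_0'}$, and (\ref{alpha}) becomes
\begin{equation}
\alpha=1+\frac{K_0}{p^2}-4\,\overline{f_0'} .
\label{alpha2}
\end{equation}

\section{Modes: $\beta$}

Let $\phi$ be the real mode with $m$ interior zeros at angular frequency
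$\sigma$, and let $p$ be its phase slowness. Then
\[
L\phi\equiv\sigma^{-2}\phi''+Q\phi=0,\qquad\int_a^b\phi^2\,\dd z=1 .
\]
Mode averages are written $\langle g\rangle=\int g\phi^2\dd z$, and
$K=\langle Q\rangle=\sigma^{-2}\int\phi'^2\dd z>0$. The eigenvalue is
simple, so $p^2$ and $\phi$ are analytic in $\sigma$. With a dot
denoting $\sigma\,\dd/\dd\sigma$ at fixed $m$, differentiation of the
mode equation gives
\begin{equation}
p\dot p=K,\qquad L\dot\phi=-2w\phi,\qquad w=Q-K .
\label{dot}
\end{equation}
The group slowness and the waveguide invariant are
\begin{equation}
S_g=\frac{\dd(\sigma p)}{\dd\sigma}=p+\frac Kp,\qquad
\beta=-\frac{\dd S_g}{\dd p}=-\frac{\dot S_g}{\dot p}.
\label{beta}
\end{equation}
This is the convention of Ref.~\onlinecite{BBRU}; Chuprov's invariant is
the reciprocal. The version in which $m$ is varied at fixed $\sigma$ is
treated in Sec.~VI.

If $\langle g\rangle=0$, the equation $Lu_g=g\phi$ has a solution
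satisfying the boundary conditions, unique up to a multiple of $\phi$.
On such functions define the symmetric form
$B(g_1,g_2)=\int g_1\phi\,u_{g_2}\dd z$. By (\ref{dot}),
$\dot K=-2K-4B(w,w)$, and therefore
\begin{equation}
\beta=1+\frac K{p^2}+\frac4K\,B(w,w).
\label{beta2}
\end{equation}

To evaluate $B(w,w)$ we combine the hypervirial identity\cite{Hir} with
an approximate solution of the first-order equation, in the manner of
Hylleraas\cite{Hyl} and of Dalgarno and Lewis.\cite{DL} Let $f$ be any
smooth function vanishing near $a$ and $b$. Direct differentiation shows
that $\psi=\frac12f'\phi-f\phi'$ satisfies
\begin{equation}
L\psi=(\mathcal Hf)\phi,\qquad
\mathcal Hf=2Qf'+Q'f+\frac{f'''}{2\sigma^2}.
\label{hyper}
\end{equation}
In particular $\langle\mathcal Hf\rangle=0$. Define the residual
\begin{equation}
E=Q-K_0-\mathcal Hf,\qquad E_1=E-\langle E\rangle .
\end{equation}
Then $\langle E\rangle=K-K_0$ and $w=\mathcal Hf+E_1$, so
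\[
B(w,w)=\int(w+E_1)\phi\psi\,\dd z+B(E_1,E_1).
\]
For $g$ of bounded variation, integration by parts gives
$\int g\phi\psi\,\dd z=\langle gf'\rangle+\frac12\int f\phi^2\dd g$.
For $g=w$ this equals
$-K\langle f'\rangle-\langle f'''\rangle/(4\sigma^2)$, because
$\langle\mathcal Hf\rangle=0$. Equation (\ref{beta2}) becomes
\begin{equation}
\beta=1+\frac K{p^2}-4\langle f'\rangle
+\frac2K\int f\phi^2\,\dd E
+\frac1K\Big[4\langle E_1f'\rangle-\frac{\langle f'''\rangle}{\sigma^2}
+4B(E_1,E_1)\Big].
\label{exact}
\end{equation}
This identity is exact for every mode, frequency and choice of $f$. Its
first three terms parallel (\ref{alpha2}). Its use is that only the
leading approximation to $\phi$ is needed to evaluate it, and no
remainder has to be differentiated.

That approximation is classical,\cite{Olv} but we must derive it under
the weak conditions (i)--(iii). Let $p$ be admissible and $\sigma$
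large, and put
\[
\eps=\sigma^{-2/3},\qquad J=\{z_-<z<z_+:\ \xi\ge\eps\}.
\]
Since $q\,\ee^{2\ii\sigma s}$ is the derivative of
$\ee^{2\ii\sigma s}/(2\ii\sigma)$, any $g$ of bounded variation obeys
\begin{equation}
\Big|\int_Jg\,\ee^{2\ii\sigma s}\frac{\dd z}q\Big|
\lesssim\eps^{3/2}\Big(\sup_J|g/Q|+\int_J|\dd(g/Q)|\Big).
\label{osc}
\end{equation}

In $(z_-,z_+)$ write any real solution of $Ly=0$ in the Pr\"ufer form
$y=Aq^{-1/2}\sin\theta$, $y'=\sigma Aq^{1/2}\cos\theta$. With
$h=N'/(4\sigma q^3)$,
\[
\theta'=\sigma q(1+h\sin2\theta),\qquad A'/A=-\sigma qh\cos2\theta .
\]
We have $\sigma qh\,\ee^{2\ii\theta}
=h\theta'\ee^{2\ii\theta}-\sigma qh^2\sin2\theta\,\ee^{2\ii\theta}$.
Integrate this from the midpoint of $(z_-,z_+)$ to $z$, treating the
first term by parts. Each of $\sup|h|$, $\int|\dd h|$ and
$\int\sigma qh^2\dd z$ over that interval is $O((\eps/\xi)^{3/2})$. So,
for some constants $A_0$ and $\theta_0$,
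\begin{equation}
\log(A/A_0)=O((\eps/\xi)^{3/2}),\qquad
\theta=\sigma s+\theta_0+O((\eps/\xi)^{3/2})\qquad\text{on }J .
\label{pruf}
\end{equation}
Where $\xi\le\eps$ the equation has bounded coefficients in the variable
$z/\eps$, so there $|y|+\eps|y'|\lesssim A_0\eps^{-1/4}$.

Now take $y=\phi$. Outside $[z_-,z_+]$ the product $\phi\phi'$ is
nondecreasing, and it vanishes at the boundaries. Hence $|\phi|$ and
$|\phi'|$ decrease toward the boundaries, and $\phi$ has no interior
zero in those regions. Where $\xi\ge\eps$ in them,
$\phi''/\phi\ge1/(M\eps^2)$, so comparison with a hyperbolic cosine
gives exponential decay on the scale $\eps$. By (\ref{osc}) with $g=1$
and (\ref{pruf}), normalization requires $A_0^2=2/X+O(\eps^{1/2})$. Thus
\begin{equation}
\phi^2\lesssim(\xi+\eps)^{-1/2}\ \ \text{inside }[z_-,z_+],\qquad
\phi^2\lesssim\eps^{-1/2}\ee^{-c\xi/\eps}\ \ \text{outside}.
\label{size}
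\end{equation}

To find $\theta_0$, introduce Langer's variable near $z_-$,
\[
\zeta=Q\Big[\frac32\int_0^1t^{1/2}\,
\frac{\dd z}{\dd N}\Big|_{N=p^2+Qt}\,\dd t\Big]^{2/3}.
\]
It satisfies $\zeta\zeta'^2=Q$, so $\zeta'=(Q/\zeta)^{1/2}$ is Lipschitz
and bounded below. For $U=\mathrm{Ai}(-\zeta/\eps)$ the Wronskian
$W=\phi'U-\phi U'$ obeys $W'=-(\zeta''/\zeta')\phi U'$. By (\ref{size})
and the standard bounds on $\mathrm{Ai}'$, we have
$|W'|\lesssim\eps^{-5/4}$ above $z_-$, and the same bound with a factor
$\ee^{-c\xi/\eps}$ below. Also $W$ is exponentially small at a fixed
distance below $z_-$. Therefore
$W(z_-+\delta)=O(\delta\eps^{-5/4})$ for $\eps\le\delta\ll1$. On the
other hand, (\ref{pruf}) and the large-argument forms of $\mathrm{Ai}$
and $\mathrm{Ai}'$ give
\[
W(z_-+\delta)=A(\zeta'/\pi)^{1/2}\eps^{-5/4}
\big[\sin(\pi/4-\theta_0)+O((\eps/\delta)^{3/2})\big].
\]
The choice $\delta=\eps^{3/5}$ shows that
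$\theta_0=\pi/4+O(\eps^{3/5})$ modulo $\pi$. The same argument at $z_+$
then gives
\begin{equation}
\sigma I=m+\tfrac12+O(\sigma^{-2/5}).
\label{BS}
\end{equation}
[The integer is the mode number. Indeed, the bound on $W$ shows that on
the scale $\eps$ the mode tends to a multiple of the Airy function near
each turning depth, so it has the same number of zeros there. The
remaining zeros are counted by $\theta$.] We conclude that on $J$
\begin{equation}
Xq\,\phi^2=1+\sin2\sigma s+O(\Delta),\qquad
X\phi\phi'/\sigma=\cos2\sigma s+O(\Delta),
\label{wkb}
\end{equation}
where $\Delta=\eps^{1/2}+(\eps/\xi)^{3/2}$.

Call a signed measure $\lambda$ \textit{tame} if its total variation is
$O(1)$ and it has a density that is $O(1)$ within a fixed distance of
$z_\pm$. For such a measure $\int_J\xi^{-k}|\dd\lambda|$ is $O(1)$ if
$k<1$ and $O(\eps^{1-k})$ if $k>1$. It follows from (\ref{size}) and
(\ref{wkb}) that
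\begin{equation}
\int_a^b\phi^2\,\dd\lambda
=\frac1X\int_J(1+\sin2\sigma s)\,\frac{\dd\lambda}q+O(\eps^{1/2}).
\label{avg}
\end{equation}

Finally we need a formula for $B$. Let $y$ be the solution whose
Pr\"ufer variables at the midpoint are $\theta-\pi/2$ and $1/A$, so that
$\phi y'-\phi'y=\sigma$. If $\langle g\rangle=0$, variation of
parameters gives $u_g=\sigma(yF-\phi\int_a^zg\phi y\,\dd z)$ with
$F=\int_a^zg\phi^2\dd z$. The boundary conditions hold because
$F(a)=F(b)=0$. An integration by parts gives
\begin{equation}
B(g,g)=2\sigma\int_a^bg\,\phi y\,F\,\dd z .
\label{B}
\end{equation}
Inside $[z_-,z_+]$ we have $|\phi y|\lesssim(\xi+\eps)^{-1/2}$. Outside,
$(y/\phi)'=\sigma/\phi^2$ and the monotonicity of $|\phi|$ give
$|\phi y|\lesssim\eps^{-1/2}(1+\xi/\eps)$.

\section{Rays and modes: $\beta-\alpha$}

We now choose $f$ in (\ref{exact}). Extend $f_0$ by constants beyond
$z_\pm$. Convolve it with a fixed smooth even kernel of unit mass,
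rescaled to have support in $|z|\le\eps/2$. Then multiply by a fixed
cutoff that equals one near $[z_-,z_+]$ and vanishes near $a$ and $b$.
Since $f_0$ is Lipschitz, $|f-f_0|\lesssim\eps$ near $[z_-,z_+]$, and
$|f^{(k)}|\lesssim\eps^{1-k}$ everywhere for $1\le k\le5$. Outside
$[z_-,z_+]$, where $\xi\ge\eps$, these derivatives are $O(1)$. Let
$\nu(z)=\mu([z-\eps/2,z+\eps/2])/\eps$. Then $\nu\,\dd z$ is tame, and
(\ref{df0}) gives the sharper bounds
\begin{equation}
|f'-f_0'|\lesssim\frac{\eps\nu}\xi,\qquad
|f^{(k)}|\lesssim\frac{\eps^{2-k}\nu}\xi\quad(2\le k\le5)
\qquad\text{on }J .
\label{fk}
\end{equation}

Inside $[z_-,z_+]$, Eq.~(\ref{f0}) shows that
$E=2Q(f_0-f)'+Q'(f_0-f)-\eps^3f'''/2$. Outside we use $Q'f_0=-K_0$ at
$z_\pm$. This gives
\begin{equation}
|E|\lesssim\eps\nu\ \ \text{inside},\qquad
|E|\lesssim\eps+\xi\ \ \text{outside}.
\label{E}
\end{equation}
By (\ref{size}), $\langle|E|\rangle\lesssim\eps$. Hence
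$K=K_0+O(\eps)$, and $E_1$ also satisfies (\ref{E}).

Consider first the square bracket in (\ref{exact}). Its first two terms
are $O(\eps)$. In (\ref{B}) with $g=E_1$ we have $|F|\lesssim\eps$
inside and $|F|\lesssim\eps\,\ee^{-c\xi/\eps}$ outside. With (\ref{E})
and the bounds on $\phi y$, this gives
$|B(E_1,E_1)|\lesssim\sigma\eps^2=\eps^{1/2}$.

Next apply (\ref{avg}) to $f'\dd z$. By (\ref{fk}) the nonoscillating
part is $\overline{f_0'}+O(\eps^{1/2})$. The oscillating part is
$O(\eps^{1/2})$ by (\ref{osc}), since
$|(f'/Q)'|\lesssim\nu/\xi^2$. In view of (\ref{alpha2}), we have shown
that
\begin{equation}
\beta=\alpha+\frac2K\int f\phi^2\,\dd E+O(\eps^{1/2}).
\label{almost}
\end{equation}

For the remaining integral we write
\[
f\,\dd E=-f^2\,\dd N'+g_1\,\dd z-2Qff''\,\dd z,\qquad
g_1=f\big(Q'-3Q'f'-\tfrac12\eps^3f''''\big).
\]
This measure is tame, because $g_1=O(1)$ and $|Qf''|\lesssim\nu$. So
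(\ref{avg}) applies. Its nonoscillating part is small, since integration
by parts and (\ref{E}) give
\[
\Big|\int_J\frac fq\,\dd E\Big|
\lesssim\eps^{1/2}+\int_J\eps\nu\,\xi^{-3/2}\,\dd z\lesssim\eps^{1/2}.
\]
Its oscillating part has three terms. For the term in $g_1$,
Eq.~(\ref{fk}) gives $|\dd g_1|\lesssim\dd\mu+\nu\,\dd z/\xi$. The
supremum and variation of $g_1/Q$ on $J$ are therefore $O(1/\eps)$, and
by (\ref{osc}) this term is $O(\eps^{1/2})$. For the term in $ff''$, one
integration by parts gives
\[
\int_Jq\,ff''\sin2\sigma s\,\dd z
=\frac1{2\sigma}\int_J(ff'')'\cos2\sigma s\,\dd z+O(\eps^{1/2}).
\]
We have $|(ff'')'|\lesssim\min(\eps^{-2},\eps^{-1}\nu/\xi)$ and
$|(ff'')''|\lesssim\eps^{-2}\nu/\xi$. The supremum and variation of
$(ff'')'/q$ on $J$ are therefore $O(\eps^{-5/2})$. By (\ref{osc}) with
$g=q(ff'')'$, this term is $O(\eps^3\eps^{-5/2})=O(\eps^{1/2})$ as well.

Only the term in $\dd N'$ is left. In it $f$ may be replaced by $f_0$,
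and $J$ by $(z_-,z_+)$, with error $O(\eps^{1/2})$. Substituting in
(\ref{almost}), and using (\ref{f0}) and $K_0X=\pi I$, we obtain
\begin{equation}
\beta=\alpha+D+O(\sigma^{-1/3}),\qquad
D=-\frac{\pi I}2\int_{z_-}^{z_+}
\frac{(\rho-\tau)^2}{q^3}\,\sin(2\sigma s)\,\dd N'(z).
\label{main}
\end{equation}
Equation (\ref{main}) is our principal result. It holds for every mode
whose phase slowness $p$ is admissible, with all ray quantities
evaluated at that $p$. The frequency above which it holds, and the
constant in the remainder, depend only on $M$ and $b-a$. The integral
converges absolutely, because $(\rho-\tau)^2/q^3=O(\xi^{-1/2})$.

The proof extends to rays that reflect from one or both boundaries.
Suppose that $z_-=a$ or $z_+=b$, with $Q\ge1/M$ there, and let $\xi$
refer only to the remaining turning depths ($\xi=1$ if there are none).
Then $f_0$ vanishes at a reflecting boundary, so (\ref{alpha2}) is
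unchanged. Continue $f_0$ across that boundary as an odd function before
smoothing, and omit the cutoff there. Then $f=f''=0$ at the boundary, so
$\psi$ satisfies the boundary condition and no boundary term enters
(\ref{exact}). The estimates on $J$ hold up to the boundary. If the
lower end reflects, then $\theta_0$ is $0$ (pressure-release) or $\pi/2$
(rigid) to within $O(1/\sigma)$. Thus (\ref{main}) holds with
$\sin2\sigma s$ replaced by $-\cos(2\sigma s+2\theta_0)$. From here on
we return to rays with two turning depths.

\section{Profile smoothness}

If $N'$ is absolutely continuous, then $D\to0$ by the Riemann--Lebesgue
lemma in the variable $s$. The convergence is uniform on compact
intervals of admissible $p$, because the coefficient of
$\sin2\sigma s\,\dd s$ depends continuously on $p$ in $L^1$. In
particular, \textit{a Lipschitz sound speed gradient is sufficient for}
$\beta-\alpha\to0$.

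If $N$ is smooth, (\ref{exact}) gives the rate that all-orders
quantization would suggest. Equation (\ref{f0loc}) continues $f_0$
smoothly through $z_\pm$ as a solution of (\ref{f0}). Take $f$ to be
this function times a cutoff. Then $E=-f'''/(2\sigma^2)$ except where
$\phi$ is exponentially small. So $K-K_0$ and the last two terms of
(\ref{exact}) are $O(\sigma^{-2})$. The same construction gives a smooth
$f_1$ with $2Qf_1'+Q'f_1=f_0'-\overline{f_0'}$ near $[z_-,z_+]$, and
$\langle\mathcal Hf_1\rangle=0$ shows that
$\langle f'\rangle=\overline{f_0'}+O(\sigma^{-2})$. Hence
$\beta=\alpha+O(\sigma^{-2})$, with a constant that now involves higher
derivatives of $N$.

Suppose instead that the profile is piecewise smooth, with kinks at
finitely many depths $z_j$ between the turning depths. Let $[C']_j$ be
the jump in gradient at $z_j$ (upper value minus lower value), and let
$\varphi_j$ be the ray angle there, so that $\sin\varphi_j=C(z_j)q(z_j)$.
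The smooth part of $D$ is $O(\sigma^{-1/3})$ by (\ref{osc}), and
therefore
\begin{equation}
\beta=\alpha+\sum_j\kappa_j(\rho_j-\tau_j)^2\sin2\sigma s_j
+O(\sigma^{-1/3}),\qquad
\kappa_j=\frac{\pi I\,[C']_j}{\sin^3\varphi_j}.
\label{kink}
\end{equation}
The amplitudes are independent of frequency. In physical terms, a kink
shifts $p$ by only $O(\sigma^{-2})$, but the shift oscillates as the
mode moves along its dispersion curve, and each of the two derivatives
in $\beta$ supplies a factor of $\sigma$.

For the general criterion, fix an admissible $p$. By (\ref{dot}) the
phase slowness of a mode increases with $\sigma$, so each mode $m\ge1$
takes the value $p$ at exactly one frequency. Let $\beta_m$ be its
waveguide invariant there. Regard
$\dd\Lambda=-\frac12\pi I(\rho-\tau)^2q^{-3}\dd N'$ as a finite measure
on $0<\tau<1$. By (\ref{BS}) and (\ref{main}),
\begin{equation}
\beta_m-\alpha=\int_0^1\sin[(2m+1)\pi\tau]\,\dd\Lambda(\tau)+O(m^{-1/3}).
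\label{crit}
\end{equation}
Thus \textit{$\beta_m\to\alpha$ if and only if these Fourier
coefficients of $\Lambda$ tend to zero}.

The size of the failure follows by the argument of Wiener's
theorem.\cite{Kat} The average over $m$ of
$\sin[(2m+1)\pi\tau_1]\sin[(2m+1)\pi\tau_2]$ tends to $\frac12$ for each
of the conditions $\tau_1=\tau_2$ and $\tau_1+\tau_2=1$ that holds, and
to zero if neither does. Dominated convergence then gives
\begin{equation}
\lim_{n\to\infty}\frac1n\sum_{m=1}^n(\beta_m-\alpha)^2
=\frac14\sum_{0<\tau<1}\big(\Lambda\{\tau\}+\Lambda\{1-\tau\}\big)^2 .
\label{wiener}
\end{equation}
Here $\Lambda\{\tau\}$ equals $\kappa_j(\rho_j-\tau_j)^2$ at a kink and
is zero elsewhere.

If $C$ is strictly monotone on each side of a single minimum, then
$\pi I(\tau-\rho)'=(Q-K_0)/q$ has the sign pattern $-,+,-$. So
$\tau-\rho$ has exactly one interior zero. It follows from
(\ref{wiener}) that a lone kink destroys the equivalence unless it lies
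at that one depth. If the ray crosses two or more kinks, all of the same
sign, the equivalence always fails.

As an example, take an isovelocity layer between two gradient layers,
\[
N=N(0)-G\max(|z|-z_1,0),
\]
with boundaries beyond the turning depths. With $q_0^2=N(0)-p^2$,
\[
\pi I=2z_1q_0+\frac{4q_0^3}{3G},\qquad X=\frac{2z_1}{q_0}+\frac{4q_0}G .
\]
For the ray with $q_0^2=Gz_1/2$, $X$ is stationary, so
$\alpha=K_0/p^2=\frac23\tan^2\varphi_0$, where $\varphi_0$ is the axial
angle. At the two kinks $\kappa_j=\frac83$, and $(\rho_j,\tau_j)$ equals
$(\frac14,\frac18)$ and $(\frac34,\frac78)$. Hence
\begin{equation}
\beta_m=\frac23\tan^2\varphi_0+\frac1{12}\sin\frac{(2m+1)\pi}8
+O(m^{-1/3}).
\label{example}
\end{equation}
For $\varphi_0=10^\circ$ we have $\alpha\approx0.021$, while $\beta_m$
has the four limit points $0.098$, $0.053$, $-0.011$ and $-0.056$. Half
of the high modes have $\beta$ and $\alpha$ of opposite sign. [As an
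independent check, matching Airy functions at the kinks gives
$\pi\sigma I+(1+6\sin2\sigma s_1)/(36\sigma s_1)\approx\pi(m+\frac12)$,
where $s_1=2q_0^3/(3G)$. Formal differentiation of this relation
reproduces the amplitude $\frac1{12}$.]

We now show that the Lipschitz condition cannot be replaced by any
weaker modulus of continuity. Let $\Omega(t)>0$ be nondecreasing, with
$\Omega(t)/t\to\infty$ as $t\to0$. Start from a smooth profile $N_0$
with a single sound speed minimum and an admissible $p$. Choose a smooth
bump $\chi\ge0$ supported in a part of $(z_-,z_+)$ where $N_0'\ne0$ and
$\rho\ne\tau$. Define recursively
\[
N_k=N_{k-1}+v_k,\qquad
v_k=(-1)^kk\,\sigma_k^{-2}\chi\sin(2\sigma_ks).
\]
Here $s$ is computed from $N_{k-1}$ and $p$, and $\sigma_k$ is a large
frequency at which $N_{k-1}$ has a mode of slowness $p$.

Let $\sigma_k\to\infty$ with $k$ and $N_{k-1}$ fixed. Then
$v_k=O(\sigma_k^{-2})$, $v_k'=O(\sigma_k^{-1})$ and
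\[
v_k''=-4(-1)^kk\,q^2\chi\sin(2\sigma_ks)+O(\sigma_k^{-1}).
\]
So $M$ remains bounded for $N_k$. By the min--max principle, adding
$v_k$ moves the slowness of the chosen mode by $O(\sigma_k^{-2})$, and
hence changes the phase $2\sigma_ks$ by $O(\sigma_k^{-1})$. Equation
(\ref{main}), whose remainder is uniform in the profile, now shows that
for this mode of $N_k$
\begin{equation}
\beta-\alpha\to(-1)^kk\,\pi I\int(\rho-\tau)^2\chi\,\frac{\dd z}q .
\label{blow}
\end{equation}

We choose the $\sigma_k$ in turn, each large enough for the following
four things to hold. First, (\ref{blow}) holds to within one. Second,
all $N_k$ stay in a small $C^1$ neighborhood of $N_0$. They then have a
single sound speed minimum, $\alpha$ stays bounded, and the integral in
(\ref{blow}) stays bounded away from zero. Third, $v_k$ changes $\beta$
and $p$ for each previously chosen mode by less than $2^{-k}$. This is
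possible because, at fixed frequency, both depend continuously on $N$ in
the supremum norm. Fourth,
\[
|v_k'(z+t)-v_k'(z)|\le2^{-k}\Omega(t)\qquad(t>0).
\]
This is possible because the left side is at most a constant times
$k\min(t,1/\sigma_k)$.

The limiting profile has a gradient whose modulus of continuity is
$O(\Omega)$. It is smooth near the turning depths, so $\alpha$ is
continuous near $p$. Yet \textit{$\beta$ is unbounded above and below
along a sequence of modes whose frequencies tend to infinity and whose
slownesses tend to $p$}. With $\Omega(t)=t\log(1/t)$ for small $t$, the
gradient of this profile is H\"older continuous with every exponent less
than one.

\section{Wavefield structure and stability}

In this section we describe how kinks enter modal group delays and
interference patterns. The profile is piecewise smooth, and phase
slownesses lie in a compact interval of admissible values.

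At range $r$ the group delay of a mode is $S_gr$. Take $f$ to be $f_0$,
continued through the turning depths by (\ref{f0loc}), times a cutoff.
Then $f'$ has bounded variation. Applying
$\langle\mathcal Hf\rangle=0$ to smooth approximations of $f$ gives
$K-K_0=\sigma^{-2}\int\phi\phi'\,\dd f'$, up to an exponentially small
term. By (\ref{f0}) the jump of $f'$ at a kink is $-f_0[N']/(2Q)$. We
evaluate these jumps with (\ref{wkb}). The smooth part of $\dd f'$
contributes $O(\sigma^{-4/3})$, by (\ref{osc}), (\ref{wkb}) and the
bounds on $\phi$ and $\phi'$ off $J$. Hence
\begin{equation}
S_g=\frac TR-\frac1{\sigma R}\sum_j\kappa_j(\rho_j-\tau_j)\cos2\sigma s_j
+O(\sigma^{-4/3}).
\label{Sg}
\end{equation}
Group delays therefore do converge to their ray values. Their dispersion
does not. By (\ref{dot}) and (\ref{beta}),
$\dd S_g/\dd\sigma=-\beta K/(\sigma p)$, so the spreading of a
sufficiently narrowband modal pulse is set by $\alpha+D$ rather than by
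$\alpha$.

The slope of the striations formed by modes $m$ and $m+n$ is set by the
difference quotient at fixed frequency,
\[
\beta_{m,m+n}=-\frac{S_{g,m+n}-S_{g,m}}{p_{m+n}-p_m}.
\]
For fixed $n$, Eq.~(\ref{BS}) gives
$p_{m+n}-p_m=-2\pi n[1+o(1)]/(\sigma R)$. Since
$\dd s_j/\dd p=\pi\rho_j\,\dd I/\dd p$, the phase $2\sigma s_j$ advances
by $2\pi n\rho_j+o(1)$ from one mode to the other. Differencing
(\ref{Sg}) and using $\dd(T/R)/\dd p=-\alpha$ gives
\begin{equation}
\beta_{m,m+n}=\alpha+\sum_j\kappa_j(\rho_j-\tau_j)\,
\frac{\sin\pi n\rho_j}{\pi n}\,\sin(2\sigma s_j+\pi n\rho_j)+o(1),
\label{pair}
\end{equation}
where the right side is evaluated for mode $m$. So the failure of the
equivalence does not depend on which definition of $\beta$ is used. The
two definitions, which agree in WKB theory, also differ from each other
at leading order. In example (\ref{example}) the oscillation for
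adjacent modes has amplitude $\sqrt2/(3\pi)\approx0.15$.

These effects do not require a true discontinuity, because the remainder
in (\ref{main}) is uniform in the profile. Suppose that a kink is
rounded by a smooth kernel of width $\delta$. It contributes to $D$ as
in (\ref{kink}) when $\sigma q\delta\to0$, and its contribution is
$O(1/\sigma q\delta)$ when $\sigma q\delta$ is large. Thus any change of
gradient that is abrupt on the scale of the vertical wavelength
separates $\beta$ from $\alpha$. This includes changes introduced by
linear interpolation of tabulated sound speeds.

Our results do not cover modes that turn at a kink, modes whose turning
depths approach the axis, multiple sound channels, or range-dependent
environments. Within their scope they identify what the ray description
omits. The parameter $\alpha$ is a ray average, while $\beta$ also
responds to the component of the profile's curvature at twice the local
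vertical wavenumber. The two agree asymptotically exactly when that
response, $D$, tends to zero.

\end{document}
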